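# Saturation of moduli of smoothness in $L^p(\mathbb R^n)$ for $0<p<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p\ge1$, the $k$-th modulus of smoothness in $L^p(\mathbb R^n)$ is governed by a Sobolev or BV space. For $0<p<1$ the Sobolev space degenerates, and the fastest possible decay of the modulus is $t^{k-1+1/p}$ rather than $t^k$. The functions with this decay have been described in one variable. In this paper they are determined in every dimension and for every order. They are the functions whose derivatives of order $k-1$ change only by jumps, with $p$-th powers integrable over a rectifiable set. This jump energy gives the exact asymptotics of the modulus. We then show that it takes over the role of the Sobolev seminorm. Its $K$-functional is equivalent to the modulus of smoothness, and for $n\ge2$ it satisfies the endpoint Sobolev and Besov embeddings. As a consequence, Kolyada's inequality extends to $0<p<1$.

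## 1. Introduction

The smoothness of a function $f\in L^p(\mathbb R^n)$ is commonly measured by the moduli
$$
\omega_k(f,t)_p:=\sup_{|h|\le t}\|\Delta_h^kf\|_p,\qquad \Delta_hf(x):=f(x+h)-f(x).
$$
For $1\le p<\infty$, three classical results tie them to derivatives.

- The *saturation class*, consisting of the functions with the fastest possible decay $\omega_k(f,t)_p=O(t^k)$, is $W^{k,p}$, or its BV counterpart when $p=1$.
- The modulus is equivalent to the $K$-functional between $L^p$ and this class [14, 3].
- If $p>1$ or $n\ge2$, the class has better embeddings than the decay rate alone would suggest. This leads to Kolyada's inequality between moduli in different metrics [18, 16].

Our aim is to prove the counterparts of all three for $0<p<1$.

A first example shows that $W^{k,p}$ is of no use here. Let $f=\chi_{(0,1)}$ on the real line, and obtain $f_\epsilon$ by replacing each jump with a ramp of width $\epsilon$. Then $f_\epsilon\to f$ in $L^p$, while
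$$
\int|f_\epsilon'|^p\,dx=2\epsilon^{1-p}\to0 .
$$
Accordingly, the Sobolev space is pathological [21], its $K$-functional vanishes identically [9], and the Sobolev inequality fails [22]. On the other hand, $\omega_1(f,t)_p=(2t)^{1/p}$ for $t\le1$, whereas $\omega_1(f_\epsilon,t)_p$ is only of order $t$. In terms of the modulus, the step is smoother than the ramp.

For general $k$ the best possible order is $t^\kappa$, where
$$
\kappa:=k-1+1/p .
$$
In one variable, Krotov [19] showed that the saturation class for $k=1$ consists of pure jump functions with $p$-summable jumps. Higher and fractional orders are also understood in one variable; see [15] and the references there. In several variables there is an extensive theory of inequalities for the moduli [16, 17]. In that theory the $K$-functional is replaced by a "realisation" through band-limited functions, and for $p<1$ Kolyada's inequality is proved only in Hardy spaces. As far as we know, the saturation class has not been identified for $n\ge2$.

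A second example shows that the usual passage to several variables fails. The hat function $\Lambda(x)=(1-|x|)_+$ is in the saturation class for $k=2$. The product $\Lambda(x_1)\Lambda(x_2)$ is not, because its mixed derivative makes $\omega_2$ of order $t^2$. Tensor product splines, the standard tool for $p<1$ [8], therefore generally lie outside the class. Moreover, as we will see, members of the class need not be locally integrable, so they cannot be described through distributional derivatives.

We show in Section 4, building on the one-dimensional analysis of Section 3, that $\omega_k(f,t)_p=O(t^\kappa)$ holds exactly when $f$ is a generalised spline. This means that the approximate derivative $\nabla^{k-1}f$ changes only by jumps $\theta\,\nu\otimes\dots\otimes\nu$ across a rectifiable set $J$ with normal $\nu$, that the lower derivatives have no singular part, and that
$$
E(f):=\int_J|\theta|^p\,d\mathcal H^{n-1}<\infty .
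$$
We discuss this description in Section 5. In Section 6 we prove for every $f\in L^p(\mathbb R^n)$ that
$$
\omega_k(f,t)_p\asymp\inf_g\big(\|f-g\|_p+t^\kappa E(g)^{1/p}\big).
$$
In Section 7 we obtain for $n\ge2$ the Sobolev inequality
$$
\|f\|_q\le C\,E(f)^{1/p},\qquad \frac1q=\frac1p-\frac\kappa n\ge0,
$$
together with its Besov refinement and Kolyada's inequality. Section 8 concludes the paper. First we fix our notation in Section 2.

## 2. Notation and preliminaries

Throughout, $n,k\ge1$ are integers, $0<p<1$, and
$$
\sigma:=\kappa p=(k-1)p+1 .
$$
Functions are real-valued. Unless indicated otherwise, $C$ depends only on $n$, $k$ and the integrability exponents. We constantly use the subadditivity of $|\cdot|^p$ and of $\|\cdot\|_p^p$.

We write $T_hf:=f(\cdot+h)$. From $\Delta_{2h}=(T_h+I)\Delta_h$ we get
$$
\omega_k(f,2t)_p\le C\,\omega_k(f,t)_p. \tag{2.1}
$$
Mixed differences reduce to pure ones through Kemperman's identity [3, Chapter 5],
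$$
\Delta_{h_1}\cdots\Delta_{h_k}=\sum_{D\subset\{1,\dots,k\}}(-1)^{|D|}\,T_{h_D^*}\Delta^k_{h_D},
\qquad h_D^*:=\sum_{i\in D}h_i,\quad h_D:=-\sum_{i\in D}\frac{h_i}{i}. \tag{2.2}
$$
For a multi-index $\beta$ we set $\Delta_t^\beta:=\Delta_{te_1}^{\beta_1}\cdots\Delta_{te_n}^{\beta_n}$, where $e_1,\dots,e_n$ is the standard basis.

The *B-spline* $B_m$ is the $m$-fold convolution of $\chi_{(0,1)}$. It is supported in $[0,m]$, its integer translates sum to one, and $D^mB_m=\sum_l(-1)^l\binom ml\delta_l$. If $g\in L^1_{\rm loc}(\mathbb R)$ and $D^mg$ is a Radon measure, then for $t>0$,
$$
\Delta_t^mg(x)=t^{m-1}\int B_m\Big(\frac{y-x}t\Big)\,dD^mg(y)\qquad(\text{a.e. }x). \tag{2.3}
$$
We put $b:=\int B_k^p\,dx$.

For a unit vector $e$ and $y\in e^\perp$, the *slice* of $f$ is $f^e_y(\tau):=f(y+\tau e)$. Regularity statements about slices refer to suitable representatives. If $\Gamma$ is countably $\mathcal H^{n-1}$-rectifiable with normal $\nu$, and $w\ge0$ is Borel, the area formula gives
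$$
\int_{e^\perp}\sum_{\tau:\,y+\tau e\in\Gamma}w(y+\tau e)\,dy=\int_\Gamma w\,|\nu\cdot e|\,d\mathcal H^{n-1}. \tag{2.4}
$$
In particular,
$$
\big|\{x:[x,x+h]\cap\Gamma\ne\emptyset\}\big|\le|h|\,\mathcal H^{n-1}(\Gamma). \tag{2.5}
$$

For $v\in BV_{\rm loc}(\mathbb R^n;\mathbb R^N)$, we denote the jump set by $J_v$, its normal by $\nu$, and the one-sided traces by $v^\pm$. We call $v$ a *pure jump function* if $Dv$ is concentrated on $J_v$. We need the following slicing results [2, Section 3.11].

- **(F1)** If $v\in BV_{\rm loc}$, then for every $e$ almost every slice is in $BV_{\rm loc}(\mathbb R)$. It jumps exactly where the line meets $J_v$, and its one-sided limits there are the traces $v^\pm$. If $v$ is a pure jump function, so is almost every slice.
- **(F2)** Let $v$ be bounded and measurable. Suppose that in each coordinate direction almost every slice is a pure jump function, with total variation integrable in $y$. Then $v\in BV_{\rm loc}$, and $v$ is a pure jump function.

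In one variable, a Lipschitz function $\psi$ of a pure jump function $g$ is again a pure jump function, because $|D(\psi\circ g)|\le{\rm Lip}(\psi)|Dg|$.

## 3. The saturation class on lines

We start with functions of one variable. Here the description of the class is essentially known [19, 15]. For slicing we need it under a hypothesis on the lower limit only, and with the exact constant, so we give a proof.

**Definition 3.1.** A function $g\in L^1_{\rm loc}(\mathbb R)$ is a *spline of order $m$* if $D^mg=\sum_ia_i\delta_{x_i}$ for countably many distinct points $x_i$, and
$$
V_m(g):=\sum_i|a_i|^p<\infty .
$$
For all other measurable $g$ we set $V_m(g):=\infty$.

Observe that $\sum_i|a_i|\le V_m(g)^{1/p}$. Splines of order one are therefore bounded, and splines of higher order are locally Lipschitz.

**Example 3.1.** We have $V_1(\chi_{(0,1)})=2$ and $V_2(\Lambda)=2+2^p$.

**Proposition 3.1.** *For every $g\in L^p(\mathbb R)$,*
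$$
\lim_{t\searrow0}t^{-\sigma}\|\Delta_t^kg\|_p^p=\sup_{t>0}t^{-\sigma}\|\Delta_t^kg\|_p^p=b\,V_k(g).
$$

The proof rests on an elementary case of Ambrosio's closure theorem for concave jump energies [1], and on discretisation with an averaged offset, as used by Gobbino [12].

**Lemma 3.1.** *If $g_j\to g$ in $L^p(\mathbb R)$ and $V_k(g_j)\le L<\infty$, then $V_k(g)\le L$.*

*Proof.* Write $\mu_j:=D^kg_j=\sum_ia_{j,i}\delta_{x_{j,i}}$, with $|a_{j,i}|$ non-increasing in $i$. Then $|a_{j,i}|\le(L/i)^{1/p}$, and this bound is summable. Along a subsequence, $a_{j,i}\to a_i$ and $x_{j,i}\to x_i\in[-\infty,\infty]$ for every $i$. Hence $\mu_j$ converges in distributions to $\mu:=\sum_{x_i\in\mathbb R}a_i\delta_{x_i}$, and $\sum_i|a_i|^p\le L$. Merging coincident atoms does not increase this sum.

On an interval $(-R,R)$ we have
$$
g_j(x)=P_j(x)+\int_{(-R,x)}\frac{(x-y)^{k-1}}{(k-1)!}\,d\mu_j(y)
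$$
with polynomials $P_j$ of degree at most $k-1$. The integrals are uniformly bounded. So the $P_j$ are bounded in $L^p(-R,R)$, and therefore uniformly bounded there. Thus $g_j\to g$ in $L^1_{\rm loc}$, and $D^kg=\mu$. ∎

*Proof of Proposition 3.1.* Suppose first that $V_k(g)<\infty$. By (2.3),
$$
\Delta_t^kg(x)=t^{k-1}\sum_ia_iB_k\big((x_i-x)/t\big).
$$
Subadditivity gives $\|\Delta^k_tg\|_p^p\le b\,t^\sigma V_k(g)$. For fixed $N$ and small $t$, the first $N$ terms have disjoint supports, so
$$
\|\Delta_t^kg\|_p^p\ge b\,t^\sigma\Big(\sum_{i\le N}|a_i|^p-\sum_{i>N}|a_i|^p\Big).
$$
Letting $t\searrow0$ and then $N\to\infty$ proves the claim in this case.

It remains to show that $V_k(g)<\infty$ whenever $\|\Delta_t^kg\|_p^p\le Lt^\sigma$ along a sequence $t\searrow0$. For $\xi\in(0,1)$, let $c_j:=g(t(\xi+j))$, and let $g_{t,\xi}$ equal $c_j$ on $[tj,t(j+1))$. By Fubini's theorem,
$$
\int_0^1\|g_{t,\xi}-g\|_p^p\,d\xi\le2\,\omega_1(g,t)_p^p,
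\qquad
\int_0^1\sum_j\big|\Delta_t^kg(t(\xi+j))\big|^p\,d\xi\le Lt^{(k-1)p}.
$$
We choose $\xi$ so that both integrands are at most three times these bounds, and set
$$
S_t(x):=\sum_jc_jB_k(x/t-j).
$$
The value $S_t(x)$ is a convex combination of the values $g_{t,\xi}(x-lt)$, $0\le l<k$. Since $\omega_1(g,t)_p\to0$, it follows that $S_t\to g$ in $L^p$. Moreover,
$$
D^kS_t=t^{1-k}\sum_j\Delta_t^kg\big(t(\xi+j-k)\big)\,\delta_{tj},
$$
so $V_k(S_t)\le3L$. Lemma 3.1 now yields $V_k(g)\le3L$. ∎

For $f\in L^p(\mathbb R^n)$ and a unit vector $e$, we set
$$
V_k(f;e):=\int_{e^\perp}V_k(f_y^e)\,dy .
$$
The integrand is measurable by Proposition 3.1. Fubini's theorem and Fatou's lemma give the following.

**Corollary 3.1.** *For every $f\in L^p(\mathbb R^n)$ and every unit vector $e$,*
$$
\lim_{t\searrow0}t^{-\sigma}\|\Delta_{te}^kf\|_p^p=\sup_{t>0}t^{-\sigma}\|\Delta_{te}^kf\|_p^p=b\,V_k(f;e).
$$

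## 4. The saturation class in several variables

We now define the multivariate class. Since its members may fail to be locally integrable, we compose with $\arctan$ before differentiating.

**Definition 4.1.** We denote by $\mathcal S^k_p$ the set of $f\in L^p(\mathbb R^n)$ for which there are measurable functions $f_\alpha:\mathbb R^n\to\mathbb R$, $|\alpha|\le k-1$, with $f_0=f$, such that $v_\alpha:=\arctan f_\alpha$ satisfy the following.

- **(S1)** For $|\alpha|\le k-2$ we have $v_\alpha\in W^{1,1}_{\rm loc}$ and $\partial_iv_\alpha=f_{\alpha+e_i}/(1+f_\alpha^2)$.
- **(S2)** The vector $v:=(v_\alpha)_{|\alpha|=k-1}$ is a pure jump function in $BV_{\rm loc}$.
- **(S3)** For $|\alpha|=k-1$, the traces $v_\alpha^\pm$ lie in $(-\pi/2,\pi/2)$ at $\mathcal H^{n-1}$-almost every point of $J:=J_v$, and the jumps $[f_\alpha]:=\tan v_\alpha^+-\tan v_\alpha^-$ satisfy $\int_J|[f_\alpha]|^p\,d\mathcal H^{n-1}<\infty$.

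By (S1), the functions $f_\alpha$ are determined by $f$. They are its iterated approximate derivatives.

**Example 4.1.** The class $\mathcal S_p^1$ contains the characteristic function of every set of finite measure and finite perimeter. The class $\mathcal S^k_p$ contains every compactly supported $C^{k-2}$ function that is a polynomial of total degree at most $k-1$ on each cell of a finite arrangement of hyperplanes. For $k=1$ no continuity is required.

The following theorem identifies the saturation class. It also shows that membership can be tested in finitely many directions, and along one sequence of steps in each.

**Theorem 4.1.** *For $f\in L^p(\mathbb R^n)$ the following are equivalent.*

1. *$\omega_k(f,t)_p=O(t^{\kappa})$ as $t\searrow0$.*
2. *$\liminf_{t\searrow0}t^{-\kappa}\|\Delta_{t\zeta}^kf\|_p<\infty$ for every $\zeta\in\{0,1,\dots,k\cdot k!\}^n$.*
3. *$f\in\mathcal S_p^k$.*

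*In this case there is $\theta:J\to\mathbb R$ with $[f_\alpha]=\theta\nu^\alpha$ for all $|\alpha|=k-1$, and for every unit vector $e$,*
$$
\lim_{t\searrow0}\frac{\|\Delta_{te}^kf\|_p^p}{t^\sigma}=\sup_{t>0}\frac{\|\Delta_{te}^kf\|_p^p}{t^\sigma}
=b\int_J|\theta|^p\,|\nu\cdot e|^{\sigma}\,d\mathcal H^{n-1}. \tag{4.1}
$$

Slicing by itself only describes the derivatives in the direction of the slice. The first lemma supplies the mixed derivatives, by a telescoping argument of the kind used in [11]. We say that $g\in L^p(\mathbb R^n)$ satisfies $(H_m)$ if for some $L<\infty$,
$$
\|\Delta_t^\beta g\|_p^p\le L\,t^{(m-1)p+1},\qquad(|\beta|=m,\ t\in2^{\mathbb Z}). \tag{$H_m$}
$$
By Corollary 3.1 with $m$ in place of $k$, this implies $V_m(g;e_i)<\infty$ for every $i$.

**Lemma 4.1.** *Let $f$ satisfy $(H_k)$. Then there are $f_\alpha\in L^p(\mathbb R^n)$, $|\alpha|\le k-1$, with $f_0=f$, such that $f_\alpha$ satisfies $(H_{k-|\alpha|})$. For $|\alpha|\le k-2$, almost every slice of $f_\alpha$ in the direction $e_i$ is locally Lipschitz, and its derivative is the slice of $f_{\alpha+e_i}$.*

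*Proof.* Let $g$ satisfy $(H_m)$ with $m\ge2$. Almost every slice in the direction $e_i$ is a spline of order $m$, hence locally Lipschitz. Let $g_i$ be the derivative along these slices. For $t\in2^{\mathbb Z}$ we define
$$
D_t^i:=\frac1t\sum_{l=1}^{m-1}\frac{(-1)^{l-1}}l\,\Delta_{te_i}^l .
$$
Then $D_t^ig\to g_i$ almost everywhere as $t\searrow0$. In particular, $g_i$ is measurable.

On polynomials of degree at most $m-1$ the operator $D^i_t$ equals $\partial_i$. Hence $t(D^i_{2t}-D^i_t)$ is a polynomial in $T_{te_i}$, independent of $t$, which annihilates these polynomials. It is therefore divisible by $\Delta_{te_i}^m$, and
$$
\|D_{2t}^ig-D_t^ig\|_p^p\le CL\,t^{(m-2)p+1}.
$$
Summing over dyadic scales and using Fatou's lemma, we get
$$
\|g_i-D_t^ig\|_p^p\le CL\,t^{(m-2)p+1}. \tag{4.2}
$$
In particular $g_i\in L^p$. For $|\beta|=m-1$ we write
$$
\Delta_t^\beta g_i=\Delta_t^\beta(g_i-D_t^ig)+\frac1t\sum_{l=1}^{m-1}\frac{(-1)^{l-1}}l\,\Delta_{te_i}^{l-1}\Delta_t^{\beta+e_i}g .
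$$
By (4.2) and $(H_m)$, this shows that $g_i$ satisfies $(H_{m-1})$.

If $m\ge3$, we may thus form $(g_i)_j$, and $D_t^jg_i\to(g_i)_j$ almost everywhere. By (4.2),
$$
\|D_t^j(g_i-D_t^ig)\|_p^p\le CL\,t^{(m-3)p+1}\to0 .
$$
So $D_t^jD_t^ig\to(g_i)_j$ locally in measure. The operators commute, whence $(g_i)_j=(g_j)_i$.

We now iterate the construction, starting from $f$. The result does not depend on the order of the differentiations, and this defines $f_\alpha$. ∎

The next lemma goes in the opposite direction. For a unit vector $e$ we write
$$
u_e:=\sum_{|\alpha|=k-1}\frac{(k-1)!}{\alpha!}\,e^\alpha f_\alpha,
\qquad
[u_e]:=\sum_{|\alpha|=k-1}\frac{(k-1)!}{\alpha!}\,e^\alpha[f_\alpha].
$$

**Lemma 4.2.** *Let $f\in\mathcal S_p^k$, and let $e$ be a unit vector. On almost every line parallel to $e$ the following hold.*

1. *For $|\alpha|=k-1$, the slice of $f_\alpha$ is a spline of order one. Its jumps are ${\rm sign}(\nu\cdot e)[f_\alpha]$, at the points where the line meets $J$.*
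2. *For $|\alpha|\le k-2$, the slice of $f_\alpha$ is locally Lipschitz, with derivative $\sum_i(e\cdot e_i)f_{\alpha+e_i}$.*

*Consequently the slice of $f$ has the slice of $u_e$ as its $(k-1)$-th derivative, and*
$$
V_k(f;e)=\int_J|[u_e]|^p\,|\nu\cdot e|\,d\mathcal H^{n-1}. \tag{4.3}
$$

*Proof.* For $M>0$, let $\psi_M$ be the function $\tan$ truncated at the values $\pm M$. It is Lipschitz on $[-\pi/2,\pi/2]$, and $\psi_M(v_\alpha)$ is the truncation of $f_\alpha$.

Let $|\alpha|=k-1$. By (S3) and (2.4), on almost every line the sum of $|[f_\alpha]|^p$ over the points of $J$ is finite. Hence so is the sum of $|[f_\alpha]|$. By (F1), the slice of $\psi_M(v_\alpha)$ is a pure jump function whose variation is at most the latter sum. This bound does not depend on $M$, and $f_\alpha$ is finite almost everywhere. So the slice of $f_\alpha$ is bounded and coincides with its truncation for large $M$. This proves the first claim.

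We prove the second by downward induction on $|\alpha|$. By (S1), the slice of $\psi_M(v_\alpha)$ is locally absolutely continuous, with derivative
$$
\chi_{\{|f_\alpha|<M\}}\sum_i(e\cdot e_i)f_{\alpha+e_i}.
$$
The sum is locally bounded on the line by the induction hypothesis. Letting $M\to\infty$ gives the claim. Formula (4.3) then follows from (2.4). ∎

Finally, we need Hadamard's jump condition without any integrability of the derivatives. We prove it in Appendix A.

**Lemma 4.3.** *If $f\in\mathcal S^k_p$, there is $\theta:J\to\mathbb R$ such that $[f_\alpha]=\theta\nu^\alpha$ holds $\mathcal H^{n-1}$-almost everywhere on $J$, for all $|\alpha|=k-1$.*

*Proof of Theorem 4.1.* Clearly (1) implies (2).

Assume (3). Lemma 4.3 gives $[u_e]=\theta(\nu\cdot e)^{k-1}$. So (4.1) follows from (4.3) and Corollary 3.1. The right-hand side of (4.3) is bounded uniformly in $e$ by (S3), which gives (1).

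Assume (2). By Corollary 3.1, for each of the finitely many $\zeta$ the quotient $t^{-\sigma}\|\Delta^k_{t\zeta}f\|_p^p$ is bounded over all $t>0$. Apply (2.2) with each $h_i$ taken from $\{te_1,\dots,te_n\}$. Every $h_D$ then has the form $-t\zeta/k!$ for one of these $\zeta$. Since $\|\Delta^k_{-h}f\|_p=\|\Delta^k_hf\|_p$, the function $f$ satisfies $(H_k)$. We check that the functions $f_\alpha$ of Lemma 4.1 satisfy Definition 4.1.

For (S1), we claim that a spline $g$ of order $m\ge2$ satisfies on every interval $I$ of length one the bound
$$
\int_I\frac{|g'|}{1+g^2}\,dx\le\big(3\pi(m-1)+1\big)\big(1+V_m(g)\big). \tag{4.4}
$$
Indeed, by removing finitely many points we can split $I$ into at most $1+V_m(g)$ open intervals, each of which contains atoms with $\sum|a_i|^p\le1$. On such an interval, Taylor's formula gives $g=P+R$, where $P$ is a polynomial of degree at most $m-1$ and $|R|,|R'|\le1$. Then $1+P^2\le3(1+g^2)$. Also $\int|P'|/(1+P^2)\le\pi(m-1)$, because $P$ has at most $m-1$ intervals of monotonicity. This proves (4.4).

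We apply (4.4) to the slices of $f_\alpha$ in the direction $e_i$, for $|\alpha|\le k-2$. It follows that $f_{\alpha+e_i}/(1+f_\alpha^2)\in L^1_{\rm loc}$. Integration by parts on these lines yields (S1).

Now let $|\alpha|=k-1$. Then $V_1(f_\alpha;e_i)<\infty$ for every $i$. Almost every slice of $v_\alpha$ in a coordinate direction is thus a pure jump function. Its variation is at most $\pi V_1$ of the corresponding slice of $f_\alpha$, since $\min\{\pi,|a|\}\le\pi|a|^p$. Hence (F2) gives (S2).

The coordinate slices of $f_\alpha$ are bounded. By (F1) and (2.4), the traces $v_\alpha^\pm$ therefore lie in $(-\pi/2,\pi/2)$ almost everywhere on $J\cap\{\nu\cdot e_i\ne0\}$, and
$$
\int_J|[f_\alpha]|^p\,|\nu\cdot e_i|\,d\mathcal H^{n-1}=V_1(f_\alpha;e_i)<\infty .
$$
As $\sum_i|\nu\cdot e_i|\ge1$, we obtain (S3). ∎

**Definition 4.2.** The *jump energy* of $f\in\mathcal S^k_p$ is $E(f):=\int_J|\theta|^p\,d\mathcal H^{n-1}$. For all other $f\in L^p(\mathbb R^n)$ we set $E(f):=\infty$.

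**Corollary 4.1.** *Let $c_{n,\sigma}:=\int_{S^{n-1}}|e\cdot e_1|^\sigma\,d\mathcal H^{n-1}(e)$. For every $f\in L^p(\mathbb R^n)$,*
$$
C^{-1}E(f)\le\liminf_{t\searrow0}\frac{\omega_k(f,t)_p^p}{t^{\sigma}}\le\sup_{t>0}\frac{\omega_k(f,t)_p^p}{t^{\sigma}}\le b\,E(f), \tag{4.5}
$$
*and*
$$
\lim_{s\nearrow\kappa}\ p(\kappa-s)\int_{|h|<1}\frac{\|\Delta_h^kf\|_p^p}{|h|^{n+sp}}\,dh=b\,c_{n,\sigma}E(f). \tag{4.6}
$$

*Proof.* We first show that
$$
\int_{S^{n-1}}V_k(f;e)\,d\mathcal H^{n-1}(e)=c_{n,\sigma}E(f). \tag{4.7}
$$
For $f\in\mathcal S^k_p$ this follows from (4.1). Conversely, suppose that the left-hand side is finite. Then $f\circ O$ satisfies condition (2) of Theorem 4.1 for almost every orthogonal matrix $O$. Condition (1) is invariant under $O$, so $f\in\mathcal S_p^k$.

Now (4.5) follows from (4.7), (4.1) and Corollary 3.1. For (4.6), we pass to polar coordinates. The probability measures $p(\kappa-s)t^{p(\kappa-s)-1}dt$ on $(0,1)$ concentrate at zero as $s\nearrow\kappa$. Corollary 3.1 bounds the radial integral by $bV_k(f;e)$ and shows that it converges to this value. Fatou's lemma and (4.7) finish the proof. ∎

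## 5. Discussion

Formula (4.6) is the counterpart for $p<1$ of the formulas of Bourgain, Brezis and Mironescu [5] and of Dávila [7]. For $k=1$ and $p=1$ their limit is a multiple of the whole total variation. For $p<1$ the critical smoothness moves from $1$ to $1/p$, and the limit is infinite as soon as the derivative has an absolutely continuous or a Cantor part.

If the functions $f_\alpha$ are locally bounded, the $\arctan$ in Definition 4.1 can be dropped. The definition then says that $f\in W^{k-1,\infty}_{\rm loc}$ and that $\nabla^{k-1}f$ is a pure jump function with $p$-integrable jumps.

In general it cannot be dropped. Take a non-zero compactly supported $\phi$ as in Example 4.1; one is exhibited in Section 6. The rescaled functions
$$
\phi_\rho:=\rho^{\kappa-n/p}\phi(\cdot/\rho) \tag{5.1}
$$
all have the same energy. Let $f$ be a sum of translates of $j^{-2/p}\phi_{2^{-j}}$, $j\ge1$, with disjoint supports inside one ball. By subadditivity and (4.5), $f\in\mathcal S^k_p$. However, $f$ is not integrable on that ball if $\kappa<n(1/p-1)$, which holds for $n\ge2$ and small $p$.

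It remains to see whether $\mathcal S_p^k$ is large enough to approximate every $f\in L^p$ at the rate given by its modulus. This is the subject of the next section.

## 6. Box splines and the $K$-functional

The following is the analogue for $p<1$ of the theorem of Johnen and Scherer [14].

**Theorem 6.1.** *For every $f\in L^p(\mathbb R^n)$ and $t>0$,*
$$
C^{-1}\omega_k(f,t)_p^p\le\inf_{g\in\mathcal S_p^k}\big(\|f-g\|_p^p+t^\sigma E(g)\big)\le C\,\omega_k(f,t)_p^p .
$$

We follow the quasi-interpolation scheme of DeVore and Popov [8], with box splines of maximal smoothness in place of tensor products. Let $\Pi$ denote the polynomials of total degree at most $k-1$. We use Whitney's inequality in the following form.

**Theorem 6.2** (Whitney inequality [23], [13, Appendix]). *If $f\in L^p(\mathbb R^n)$ and $Q$ is a cube of side $\ell$, then there is $P\in\Pi$ with*
$$
\int_Q|f-P|^p\,dx\le C\ell^{-n}\int_{|h|\le\sqrt n\,\ell}\int_Q|\Delta_h^kf|^p\,dx\,dh .
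$$

**Lemma 6.1.** *There is a bounded, compactly supported $\phi\in\mathcal S_p^k$ such that*
$$
\sum_{j\in\mathbb Z^n}P(j)\,\phi(\cdot-j)=P\quad\text{a.e.},\qquad(P\in\Pi).
$$

*Proof.* Any $n$ of the integer vectors $\zeta_l:=(1,l,\dots,l^{n-1})$, $1\le l\le n+k-1$, are linearly independent. Let $M$ be the box spline with these directions, given by
$$
\widehat M(\eta)=\prod_l\frac{1-e^{-i\zeta_l\cdot\eta}}{i\,\zeta_l\cdot\eta}.
$$
By [4, Chapter I], $M$ is bounded, compactly supported, of class $C^{k-2}$, and piecewise in $\Pi$ with respect to finitely many hyperplanes.

At a point $\eta\in2\pi\mathbb Z^n\setminus\{0\}$, at most $n-1$ of the numbers $\zeta_l\cdot\eta$ are zero. So at least $k$ factors of $\widehat M$ vanish there. These are the Strang–Fix conditions of order $k$, and the Poisson summation formula gives
$$
\sum_jP(j)M(\cdot-j)=M*P,\qquad(P\in\Pi).
$$

On $\Pi$, convolution with $M$ is a constant coefficient differential operator whose zeroth order term is the identity. Its inverse on $\Pi$ is of the same kind. Moreover, on $\Pi$ each $\partial_i$ is a polynomial in $T_{e_i}$. Hence the inverse equals a finite sum $\sum_mq_mT_m$ with $m\in\mathbb Z^n$. The function $\phi:=\sum_mq_mT_mM$ has the required reproduction property, and it belongs to $\mathcal S^k_p$ by Example 4.1. ∎

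*Proof of Theorem 6.1.* By (4.5),
$$
\omega_k(f,t)_p^p\le C\|f-g\|_p^p+b\,t^\sigma E(g),
$$
which is the first inequality. For the second, all terms scale in the same way under dilations, so we may take $t=1$.

Let ${\rm supp}\,\phi\subset B(0,R)$ and $R':=R+k+\sqrt n$. For $j\in\mathbb Z^n$, let $Q_j$ be the cube of side $2(R'+1)$ centred at $j$. Let $P_j$ be the polynomial given by Theorem 6.2 on $Q_j$, and put $\epsilon_j:=\int_{Q_j}|f-P_j|^p\,dx$. Bounded overlap and (2.1) give
$$
\sum_j\epsilon_j\le C\,\omega_k(f,1)_p^p. \tag{6.1}
$$

We define $g:=\sum_jP_j(j)\phi(\cdot-j)$. By Lemma 6.1, for every $i\in\mathbb Z^n$,
$$
g-P_i=\sum_j(P_j-P_i)(j)\,\phi(\cdot-j). \tag{6.2}
$$
Let $U_i:=i+[0,1]^n$. At the points $x+lh$ with $x\in U_i$, $|h|\le1$ and $0\le l\le k$, only the terms with $|j-i|\le R'$ contribute to (6.2). For these $j$ we have $U_i\subset Q_i\cap Q_j$. The equivalence of quasi-norms on $\Pi$ thus gives
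$$
|(P_j-P_i)(j)|^p\le C\int_{U_i}|P_j-P_i|^p\,dx\le C(\epsilon_i+\epsilon_j).
$$
Now $\Delta^k_hP_i=0$, and $\|\Delta_h^k\phi\|_p^p\le C|h|^\sigma$ by (4.5). So for $|h|\le1$ we deduce from (6.2) that
$$
\int_{U_i}|f-g|^p\,dx\le C\sum_{|j-i|\le R'}\epsilon_j,
\qquad
\int_{U_i}|\Delta_h^kg|^p\,dx\le C|h|^\sigma\sum_{|j-i|\le R'}\epsilon_j .
$$
We sum over $i$ and use (6.1) and (4.5). This gives $\|f-g\|_p^p+E(g)\le C\omega_k(f,1)_p^p$. ∎

**Remark 6.1.** The function $g$ just constructed is a classical spline: it is $C^{k-2}$ and piecewise in $\Pi$ on a locally finite polyhedral partition. Together with (4.5), this shows that $\mathcal S_p^k$ consists exactly of the $L^p$ limits of such splines with bounded jump energy.

## 7. Endpoint embeddings and Kolyada's inequality

For $0<r<q\le\infty$ we write $\gamma(r,q):=n(1/r-1/q)$. We also set $\bar q:=q$ if $q<\infty$, and $\bar q:=1$ if $q=\infty$. The standard way to change the metric is the following.

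**Theorem 7.1** (Ul'yanov inequality; see [10] and [16, Section 1.3]). *For $f\in L^r(\mathbb R^n)$ and $\delta>0$,*
$$
\omega_k(f,\delta)_q\le C\Big(\int_0^\delta\big(t^{-\gamma(r,q)}\omega_k(f,t)_r\big)^{\bar q}\,\frac{dt}t\Big)^{1/\bar q}. \tag{7.1}
$$

The inequality is stated in [16] for $\delta<1$, and it extends to all $\delta$ by scaling. As $|h|\to\infty$, we have $\Delta_h^kf\to(-1)^kf$ in $L^r_{\rm loc}$. So Fatou's lemma also gives
$$
\|f\|_q\le C\Big(\int_0^\infty\big(t^{-\gamma(r,q)}\omega_k(f,t)_r\big)^{\bar q}\,\frac{dt}t\Big)^{1/\bar q}. \tag{7.2}
$$

If we insert $\omega_k(f,t)_p\le Ct^\kappa$ into (7.1), we find only that $t^{\gamma(p,q)-\kappa}\omega_k(f,t)_q$ is bounded. At the critical exponent $\gamma(p,q)=\kappa$ the integral diverges. The structure given by Theorem 4.1 yields more.

**Theorem 7.2.** *Let $n\ge2$, $p<q\le\infty$, $s:=\kappa-\gamma(p,q)$, and $f\in\mathcal S_p^k$.*

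1. *If $s>0$, then*
$$
\int_0^\infty\big(t^{-s}\omega_k(f,t)_q\big)^p\,\frac{dt}t\le C\,E(f).
$$
2. *If $s=0$, then $\|f\|_q^p\le C\,E(f)$.*

For the total variation, such inequalities are proved by decomposing into level sets. The jump energy is strictly subadditive in the jump height, so it does not split in this way. We instead quantise the function at every dyadic step size, and count each interface once per step size.

**Lemma 7.1.** *Let $n\ge2$ and $u\in\mathcal S^1_p$, with jump set $J$ and jump $[u]$. For every $\lambda\in2^{\mathbb Z}$ there are a measurable $w_\lambda:\mathbb R^n\to\mathbb Z$ and a countably rectifiable set $\Gamma_\lambda$ with the following properties, where $P_\lambda:=\mathcal H^{n-1}(\Gamma_\lambda)$.*

1. *If $w_\lambda(x)=w_\lambda(x')$, then $|u(x)-u(x')|<\lambda$.*
2. *In every direction and on almost every line, $w_\lambda$ is almost everywhere constant on each interval that avoids $\Gamma_\lambda$.*
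3. *$|\{w_\lambda\ne0\}|\le P_\lambda^{n/(n-1)}$.*
4. *$\sum_\lambda\lambda^pP_\lambda\le C\int_J|[u]|^p\,d\mathcal H^{n-1}$.*

*Proof.* We apply the coarea formula [2, Theorem 3.40] to $\arctan u$, whose derivative is concentrated on $J$. For almost every $a$, the set $\{u>a\}$ has locally finite perimeter, and the jump set $J_a$ of its characteristic function lies in $J$ up to an $\mathcal H^{n-1}$-null set. At a point of $J_a\cap J$, the level $a$ lies in the closed interval between the two traces of $u$.

For $\xi\in(0,1)$ we put
$$
w_\lambda:=\lceil u/\lambda-\xi\rceil,\qquad\Gamma_\lambda:=\bigcup_{m\in\mathbb Z}J_{\lambda(m+\xi)} .
$$
An interval of length $d$ meets $\lambda(\mathbb Z+\xi)$ for a set of $\xi$ of measure $\min\{1,d/\lambda\}$. By Fubini's theorem we can therefore choose $\xi$, depending on $\lambda$, so that all the levels $\lambda(m+\xi)$ are admissible above, and
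$$
P_\lambda\le\int_J\min\{1,|[u]|/\lambda\}\,d\mathcal H^{n-1}.
$$
Since $0<p<1$, we have $\sum_\lambda\lambda^p\min\{1,d/\lambda\}\le Cd^p$. This gives (4).

Property (1) is clear. Property (2) follows from (F1), applied to the sets $\{w_\lambda>m\}=\{u>\lambda(m+\xi)\}$.

The set $\{w_\lambda\ne0\}$ has finite measure, because $u\in L^p$. By (2), $w_\lambda$ thus vanishes almost everywhere on almost every coordinate line that misses $\Gamma_\lambda$. After removal of a null set, each of the $n$ coordinate projections of $\{w_\lambda\ne0\}$ is therefore contained in the corresponding projection of $\Gamma_\lambda$, which has measure at most $P_\lambda$. The Loomis–Whitney inequality [20] gives (3). ∎

*Proof of Theorem 7.2.* We first prove the inequality in (1) for $q$ so close to $p$ that
$$
q<1\qquad\text{and}\qquad a:=(n-1)(1-p/q)<p. \tag{7.3}
$$
Note that $a>0$, because $n\ge2$.

Let $h=te$ with $|e|=1$. Define
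$$
A_hw(x):=\int B_{k-1}(\tau)\,w(x+\tau h)\,d\tau
$$
if $k\ge2$, and $A_hw:=w$ if $k=1$. Lemma 4.2 and (2.3) give $\Delta_h^kf=t^{k-1}A_h\Delta_hu_e$. Hence
$$
|\Delta_h^kf|\le Ct^{k-1}\sum_{|\alpha|=k-1}A_h|\Delta_hf_\alpha|. \tag{7.4}
$$

Each $f_\alpha$ in this sum is in $L^p$ by Lemma 4.1. It therefore belongs to $\mathcal S^1_p$, and its jumps are bounded by $|\theta|$. Let $w_{\alpha,\lambda}$, $\Gamma_{\alpha,\lambda}$ and $P_{\alpha,\lambda}$ be given by Lemma 7.1 for $u=f_\alpha$, and set
$$
z_{\alpha,\lambda}:=A_h\chi_{\{\Delta_hw_{\alpha,\lambda}\ne0\}} .
$$
If $\lambda\le|\Delta_hf_\alpha(x)|<2\lambda$, then $\Delta_hw_{\alpha,\lambda}(x)\ne0$. Consequently $A_h|\Delta_hf_\alpha|\le2\sum_\lambda\lambda z_{\alpha,\lambda}$. We insert this into (7.4), raise to the power $p$, and apply Minkowski's inequality in $L^{q/p}$. This yields
$$
\|\Delta_h^kf\|_q^p\le Ct^{(k-1)p}\sum_{\alpha,\lambda}\lambda^p\,\|z_{\alpha,\lambda}\|_q^p. \tag{7.5}
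$$

Fix $\alpha$ and $\lambda$, and write $z:=z_{\alpha,\lambda}$ and $P_{\alpha,\lambda}=\rho^{n-1}$. We have $0\le z\le1$. By Lemma 7.1(2), for almost every $x$ we have $z(x)=0$ unless the segment $[x,x+kh]$ meets $\Gamma_{\alpha,\lambda}$. So (2.5) and Lemma 7.1(3) give
$$
|\{z\ne0\}|\le kt\rho^{n-1},\qquad\int z\,dx\le2\rho^n .
$$
If $\rho=0$, then $z=0$. Otherwise these bounds and Hölder's inequality show that
$$
\int z^q\,dx\le\min\big\{kt\rho^{n-1},\,(kt\rho^{n-1})^{1-q}(2\rho^n)^q\big\}\le Ct\rho^{n-1}\min\{1,\rho/t\}^q .
$$
Since $(k-1)p-sp=n(1-p/q)-1$, it follows that
$$
t^{(k-1)p-sp}\|z\|_q^p\le C\rho^{n-1}(t/\rho)^a\min\{1,\rho/t\}^p. \tag{7.6}
$$

The resulting bound for $t^{(k-1)p}\|z\|_q^p$ is independent of $e$ and non-decreasing in $t$. In (7.5) we may therefore take the supremum over $|h|\le t$. As $0<a<p$, the integral of the right-hand side of (7.6) with respect to $dt/t$ equals $C\rho^{n-1}$. By Lemma 7.1(4), we conclude that
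$$
\int_0^\infty\big(t^{-s}\omega_k(f,t)_q\big)^p\,\frac{dt}t\le C\sum_{\alpha,\lambda}\lambda^pP_{\alpha,\lambda}\le C\,E(f).
$$

Now let $q$ be arbitrary with $s\ge0$. We pick $r\in(p,q)$ satisfying (7.3) in place of $q$, and put
$$
F(t):=t^{\gamma(p,r)-\kappa}\omega_k(f,t)_r .
$$
We have just shown that $\int_0^\infty F^p\,dt/t\le CE(f)$. Moreover $f\in L^r$ by (7.2), since $0<\gamma(p,r)<\kappa$ and $\omega_k(f,t)_p$ is bounded and $O(t^\kappa)$.

We apply (7.1) from $r$ to $q$. Its integrand is $(t^sF(t))^{\bar q}$. By the monotonicity of the modulus we may compare the integral with a dyadic sum, and then use $p\le\bar q$. This gives
$$
\omega_k(f,\delta)_q^p\le C\int_0^{2\delta}t^{sp}F(t)^p\,\frac{dt}t .
$$
If $s>0$, we multiply by $\delta^{-sp}$ and integrate with respect to $d\delta/\delta$. Fubini's theorem then gives (1). If $s=0$, the same comparison applied to (7.2) gives (2). ∎

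**Remark 7.1.** The inequality in (1) fails for $n=1$, as $k=1$ and $f=\chi_{(0,1)}$ show. The exponent $p$ on the integrand is also optimal. Let $f$ be a sum of $N$ widely separated translates of the functions $\phi_{2^{-j}}$, $1\le j\le N$, from (5.1). Then $E(f)=NE(\phi)$, while $t^{-s}\omega_k(f,t)_q$ is bounded below, uniformly in $N$, on $N$ dyadic intervals. So its $L^r(dt/t)$ quasi-norm is not controlled by $E(f)^{1/p}$ for any $r<p$.

Theorems 6.1 and 7.2 together give Kolyada's inequality. It holds for all $f\in L^p$, and its statement does not involve $\mathcal S_p^k$.

**Corollary 7.1.** *Let $n\ge2$, $0<p<1$ and $p<q<\infty$, and suppose that $\gamma:=n(1/p-1/q)<\kappa$. Then for every $f\in L^p(\mathbb R^n)$ and $\delta>0$,*
$$
\delta^{\kappa-\gamma}\Big(\int_\delta^\infty\Big(\frac{\omega_k(f,t)_q}{t^{\kappa-\gamma}}\Big)^p\frac{dt}t\Big)^{1/p}
\le C\Big(\int_0^\delta\Big(\frac{\omega_k(f,t)_p}{t^{\gamma}}\Big)^q\frac{dt}t\Big)^{1/q}.
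$$

*Proof.* Let $R$ denote the right-hand side without the constant. We may assume that it is finite. By (2.1), $\omega_k(f,\delta)_p\le C\delta^\gamma R$. Theorem 6.1 thus provides $g\in\mathcal S_p^k$ with
$$
\|f-g\|_p+\delta^\kappa E(g)^{1/p}\le C\delta^\gamma R .
$$
Using (4.5), we get
$$
\omega_k(f-g,t)_p\le C\begin{cases}\omega_k(f,t)_p+t^\kappa\delta^{\gamma-\kappa}R,&t\le\delta,\\ \delta^\gamma R,&t>\delta.\end{cases}
$$
Hence $\|f-g\|_q\le CR$ by (7.2), and so $\omega_k(f,t)_q\le C\big(R+\omega_k(g,t)_q\big)$. By Theorem 7.2, the left-hand side of the claim is at most
$$
C\big(R+\delta^{\kappa-\gamma}E(g)^{1/p}\big)\le CR. \qquad ∎
$$

## 8. Conclusion

We have determined the saturation class of the $k$-th modulus of smoothness in $L^p(\mathbb R^n)$ for all $0<p<1$, $k\ge1$ and $n\ge1$. It consists of generalised splines of finite jump energy, and this energy gives the exact limit of the rescaled differences. The energy also restores what is lost with $W^{k,p}$ below the exponent one: a $K$-functional equivalent to the modulus and, for $n\ge2$, the Sobolev and Kolyada inequalities. We have treated only integer orders on the whole space, and we have not determined the best constants in Theorems 6.1 and 7.2.

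## Appendix A. Proof of Lemma 4.3

For a Lipschitz function whose gradient is constant on each side of a hyperplane, the jump of the gradient is normal to the hyperplane; see, e.g., [6]. We reduce to this situation by a blow-up, in which the jump energy replaces the missing integrability.

There is nothing to prove if $k=1$ or $n=1$, so let $k,n\ge2$. Fix $\beta$ with $|\beta|=k-2$, and set $G:=(f_{\beta+e_i})_{i=1}^n$. It suffices to show that $[G]$ is parallel to $\nu$ almost everywhere on $J$, for every such $\beta$. Indeed, the symmetric $(k-1)$-linear form with entries $[f_\alpha]$ then vanishes whenever one of its arguments is orthogonal to $\nu$. It is thus a multiple of $\nu\otimes\dots\otimes\nu$.

Consider the finite measure
$$
\mu:=\sum_{|\alpha|=k-1}|[f_\alpha]|^p\,\mathcal H^{n-1}\llcorner J .
$$
At $\mathcal H^{n-1}$-almost every $x_0\in J$, the traces $G^\pm$ are finite and, by [2, Theorem 2.56],
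$$
\limsup_{\rho\searrow0}\rho^{1-n}\mu(B(x_0,\rho))<\infty. \tag{A.1}
$$
Fix such a point, write $\nu=\nu(x_0)$, and define
$$
F_\rho(z):=f_\beta(x_0+\rho z)/\rho,\qquad G_\rho(z):=G(x_0+\rho z).
$$
Then $G_\rho\to G_0$ locally in measure, where $G_0(z):=G^\pm(x_0)$ for $\pm z\cdot\nu>0$.

Let $e$ be a unit vector. By Lemma 4.2,
$$
\Delta_eF_\rho(z)=\int_0^1G_\rho(z+\tau e)\cdot e\,d\tau\qquad(\text{a.e. }z).
$$
We claim that, as $\rho\searrow0$,
$$
\Delta_eF_\rho\to I_e\quad\text{locally in measure},\qquad I_e(z):=\int_0^1G_0(z+\tau e)\cdot e\,d\tau. \tag{A.2}
$$

To see this, let $O_\rho(z)$ be the sum of the $p$-th powers of the absolute jumps of $G_\rho\cdot e$ on the segment $[z,z+e]$, and let
$$
N_\rho(z):=\int_0^1\min\big\{1,|G_\rho-G_0|(z+\tau e)\big\}\,d\tau .
$$
On any fixed ball, $O_\rho$ is bounded in $L^1$ for small $\rho$, by (2.4) and (A.1). On the same ball, $N_\rho\to0$ in $L^1$.

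Suppose that $O_\rho(z)\le K$ and $N_\rho(z)<1$. By Lemma 4.2, the oscillation of $G_\rho\cdot e$ on the segment is at most $K^{1/p}$. Also $|G_\rho-G_0|<1$ on a subset of the segment of positive length. Hence $|(G_\rho-G_0)\cdot e|$ is bounded on the segment by a constant $C_K\ge1$ that depends only on $K$, $p$ and $G^\pm(x_0)$. It follows that
$$
|\Delta_eF_\rho(z)-I_e(z)|\le C_KN_\rho(z).
$$
The part of the ball where $O_\rho>K$ has measure $O(1/K)$, uniformly for small $\rho$. Letting $\rho\searrow0$ and then $K\to\infty$ proves (A.2).

Now let $e$ be a unit vector orthogonal to $\nu$. We pass to the limit in $\Delta_\nu\Delta_eF_\rho=\Delta_e\Delta_\nu F_\rho$ and obtain $\Delta_\nu I_e=\Delta_eI_\nu$ almost everywhere. The right-hand side vanishes, because $G_0$ is invariant under translation by $e$. On the slab $-1<z\cdot\nu<0$, the left-hand side equals $(G^+(x_0)-G^-(x_0))\cdot e$. Thus $[G](x_0)\cdot e=0$ for every $e\perp\nu$, as required. ∎
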